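# Quantum Picard–Vessiot theory with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masuoka, Saito and Umemura constructed a quantized Galois theory for linear equations with constant coefficients. We extend it to variable, possibly noncommutative, coefficients and any Hopf algebra of operators. We classify the Picard–Vessiot rings, prove that they are torsors under quantum groups, and prove existence and uniqueness at a base point. We also obtain a bijective Galois correspondence. Over $\mathbb C(t)$ we prove a sharp existence theorem for $q$-skew difference-differential systems and use it to quantize Heine's hypergeometric equation. Finally, we settle the four conjectures of their paper.

## 1. Introduction

### Previous results

Let $H$ be a Hopf algebra over a field $C$, and let $M$ be an $H$-module of finite dimension **over $C$**. The main theorem of Masuoka–Saito–Umemura [MSU, Propositions 13.1 and 14.1] has two parts. The tensor category generated by $M$ is the category of finite-dimensional comodules over a Hopf subalgebra $H^\circ_\pi\subset H^\circ$. Moreover, $H^\circ_\pi$ is a simple $H$-module algebra that trivializes $M$.

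This covers constant coefficients only. Uniqueness is proved for one $2\times2$ equation [MSU, Theorem 10.8], and the Galois correspondence obtained for that equation is "imperfect" [MSU, Observation 11.3]. Their Question 1.1, which they attribute to André, asks for a quantized Galois theory in general and for quantized hypergeometric series with quantum Galois groups.

The Picard–Vessiot theories with variable coefficients that I know of all produce commutative rings and group schemes [T, An, Ma]. This includes the $q$-skew theories of Hardouin [Ha] and Masuoka–Yanagawa [MY], which impose the restriction $\gamma=1$ explained below.

### Definitions

The field $C$ and the Hopf algebra $H$ are arbitrary. We write $\otimes=\otimes_C$ and use Sweedler notation.

For a left $H$-module algebra $K$, let $\mathcal B$ be the category of $H$-equivariant $K$-bimodules. It is monoidal under $\otimes_K$. For $X\in\mathcal B$, let $\operatorname{Const}X$ be the space of $H$-invariant elements that commute with $K$.

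Call $K$ a **coefficient ring** if it is $H$-simple, $\operatorname{Const}K=C$, and every equivariant right $K$-module that is finitely generated over $K$ is projective. Every $H$-module field or division ring with $\operatorname{Const}K=C$ qualifies. Example 5.4 gives a coefficient ring that is not a field.

The dual of $N\in\mathcal B$ is the space $N^\vee$ of right-linear maps $N\to K$, with
$$(afb)(n)=af(bn),\qquad (hf)(n)=h_1f(S(h_2)n).$$
A **system** is an object $M\in\mathcal B$ such that all the modules $M^{(0)}=M$, $M^{(k+1)}=(M^{(k)})^\vee$ are finitely generated on the right. Let $\langle M\rangle\subset\mathcal B$ be the full subcategory of subquotients of finite sums of tensor products of the $M^{(k)}$. For $K=C$, a system is just a finite-dimensional $H$-module.

Let $R\supset K$ be an extension of $H$-module algebras. The **solutions** of $N$ in $R$ are the elements of $\operatorname{Sol}(N,R)=\operatorname{Hom}_{\mathcal B}(N,R)$. If $N$ has a right basis, a solution is a row $y$ over $R$ satisfying
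$$h(y)=yA(h)\quad(h\in H),\qquad ay=y\rho(a)\quad(a\in K),$$
for given matrices $A(h),\rho(a)$ over $K$. The second equation says how unknowns commute with coefficients, and is vacuous for $K=C$.

We say that $R$ **splits** $N$ if there are solutions $f_1,\dots,f_n$ such that
$$N\otimes_KR\to R^n,\qquad m\otimes r\mapsto(f_i(m)r)_i,$$
is bijective. When $N$ has a right basis, this means that there is an invertible fundamental matrix.

We call $R$ a **Picard–Vessiot (PV) ring** for $M$ if:

- **(P1)** $\operatorname{Const}R=C$, and the only $H$-stable $(K,R)$-sub-bimodules of $R$ are $0$ and $R$;
- **(P2)** $R$ splits every $M^{(k)}$;
- **(P3)** $R$ is generated by $K$ and the images of the solutions of the $M^{(k)}$.

Iterated duals are needed already for $K=C$ [MSU, Remark 14.2].

A **fibre functor** is an exact, faithful, $C$-linear monoidal functor to finite-dimensional vector spaces. A **base point** for $M$ is an algebra map $p:K\to C$ whose kernel $\mathfrak p$ satisfies $\mathfrak pM^{(k)}\subset M^{(k)}\mathfrak p$ for all $k$.

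### New results

**Theorem A.** *Let $M$ be a system over a coefficient ring $K$.*

1. *(Classification.) The assignment $R\mapsto\operatorname{Sol}(-,R)^*$ is a bijection between isomorphism classes of PV rings for $M$ and of fibre functors on $\langle M\rangle$.*

2. *(Quantum Galois group.) Every PV ring $R$ is a comodule algebra over a Hopf algebra $G$. The coaction $\Delta_R:R\to G\otimes R$ is $H$-linear and has coinvariants $K$. The map*
$$\operatorname{can}:R\otimes_KR\to G\otimes R,\qquad x\otimes y\mapsto x_{-1}\otimes x_0y,$$
*is bijective, and $V\mapsto V\,\square_G\,R$ is a monoidal equivalence $\operatorname{comod}G\to\langle M\rangle$.*

3. *(Existence and uniqueness.) A character $p$ of $K$ extends to some PV ring if and only if it is a base point. In that case there is a PV ring $R_p$ with a character $\tilde p$ extending $p$, and it has the following property. Every $H$-simple extension satisfying (P2) and (P3), equipped with a character extending $p$, is uniquely isomorphic to $(R_p,\tilde p)$.*

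4. *(Galois correspondence.) The $H$-stable algebras between $K$ and $R$ correspond bijectively to the right coideal subalgebras of $G$.*

   *Suppose further that $K$ is a division ring, $G$ has bijective antipode, and $R$ is a two-sided Ore domain with division ring of fractions $L$. Then*
$$I\mapsto L^I=\{s^{-1}r:\ \Delta_R(r)-\Delta_R(s)(1\otimes s^{-1}r)\in I\otimes L\}$$
*is a bijection from the left ideals of $G$ that are coideals onto the $H$-stable division rings between $K$ and $L$.*

For $K=C$ the identity is a base point and $R_p=G=H^\circ_\pi$, so the main theorem of [MSU] is a special case. Their $2\times2$ example is a noetherian domain with pointed Galois group, so part 4 applies to it. The "imperfection" disappears once Hopf ideals are replaced by left ideal coideals.

Parts 1 and 2 follow the Tannakian approach of [De, An, Ma], which treat symmetric categories, and of Ulbrich [U]. Part 4 adapts Takeuchi's use of corings [T]. For $K=C$, a correspondence of this kind is due to Skryabin [Sk].

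Now let $K=\mathbb C(t)$, and let $q\in\mathbb C^\times$ not be a root of unity. Let $H=H_q$ be the Hopf algebra of [MSU]. It is generated by $\sigma^{\pm1}$ and $\theta$, with
$$\theta\sigma=q\sigma\theta,\qquad\Delta\sigma=\sigma\otimes\sigma,\qquad\Delta\theta=\theta\otimes1+\sigma\otimes\theta .$$
It acts on $K$ by $\sigma t=qt$ and $\theta=(\sigma-1)/((q-1)t)$.

A **qsi module** is a finite-dimensional equivariant right $K$-space. It corresponds to a compatible pair of equations $\sigma y=yA$, $\theta y=yB$ with rational coefficients. Put
$$\gamma=A-(q-1)tB .$$
We will see that the eigenvalues of $\gamma$ are complex numbers.

**Theorem B.** *Let $M$ be a qsi module over $\mathbb C(t)$.*

1. *If $\det\gamma\ne0$, then $M$ is canonically a system. If $\det\gamma=0$, then no PV ring of any system over $\mathbb C(t)$ trivializes $M$.*
2. *If the eigenvalues of $\gamma$ lie in a torsion-free subgroup of $\mathbb C^\times$, then $M$ has a PV ring $R$ with a square fundamental matrix. Moreover $R^H=\mathbb C$, and $R$ has no nontrivial $H$-stable right ideal.*
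3. *For every root of unity $\zeta\neq1$ there is a qsi module with eigenvalues $1,\zeta$ that has no PV ring.*

Thus, for a subgroup $\Lambda\subset\mathbb C^\times$, all qsi modules with eigenvalues in $\Lambda$ have PV rings exactly when $\Lambda$ is torsion-free. No assumption is made on the singularities.

**Theorem C.** *Let $0<|q|<1$. Suppose that $a,b,c,q$ are multiplicatively independent, and that $\lambda,q$ are too. Consider*
$$\sigma y=yA,\qquad\theta y=y\,\frac{A-\lambda}{(q-1)t},\qquad A=\begin{pmatrix}0&\frac{1-t}{abt-c/q}\\[2pt]1&\frac{(a+b)t-1-c/q}{abt-c/q}\end{pmatrix}.$$
*This system has a PV ring. The Galois group of each of its PV rings is neither commutative nor cocommutative, and is not a cocycle twist of a commutative Hopf algebra.*

At $\lambda=1$ this is Heine's equation for ${}_2\phi_1(a,b;c;q,t)$. So Theorem C answers the hypergeometric part of Question 1.1, with "quantum group" meaning, as in [MSU], a Hopf algebra that is neither commutative nor cocommutative.

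The last theorem concerns the nonlinear Part I of [MSU]. Its conjectures are recalled in §7.

**Theorem D.** *Conjecture 5.7 of [MSU] holds if and only if $q$ and $q^\alpha$ are multiplicatively independent. In particular it holds for real irrational $\alpha$ and $|q|\neq1$. Conjectures 5.17, 6.2 and 6.6 are false.*

## 2. Proof of Theorem A, parts 1 and 2

Put $\mathcal C=\langle M\rangle$. Quotients of finitely generated equivariant right modules are projective. Hence all objects of $\mathcal C$ are finitely generated projective right modules, and exact sequences in $\mathcal C$ split as sequences of right modules.

The evaluation $N^\vee\otimes_KN\to K$ and the map $K\to\operatorname{End}(N_K)=N\otimes_KN^\vee$ are morphisms in $\mathcal B$. They make $N^\vee$ a dual of $N$. Duality is exact and reverses tensor products, so $\mathcal C$ is closed under duals.

We use the reconstruction theorem [U; EGNO, §5.4]: *a fibre functor on an essentially small $C$-linear abelian monoidal category with such duals lifts to a monoidal equivalence with $\operatorname{comod}G$, the category of finite-dimensional right comodules over a Hopf algebra $G$.*

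**From a PV ring to a fibre functor.** By (P1), $R$ is a simple equivariant $(K,R)$-bimodule with endomorphism ring $C$. Its finite powers therefore form a semisimple category closed under subquotients. Since $-\otimes_KR$ is exact on $\mathcal C$, subquotients of split objects are split.

If $(f_i)$ splits $N$, it is a basis of
$$\operatorname{Sol}(N,R)=\operatorname{Hom}(N\otimes_KR,R),$$
where Hom is taken in equivariant $(K,R)$-bimodules. If also $(g_j)$ splits $N'$, then the products $n\otimes n'\mapsto f_i(n)g_j(n')$ split $N\otimes_KN'$.

Thus $R$ splits every object of $\mathcal C$, and multiplication gives natural, associative isomorphisms
$$\operatorname{Sol}(N,R)\otimes\operatorname{Sol}(N',R)\to\operatorname{Sol}(N\otimes_KN',R).$$
Also $\operatorname{Sol}(K,R)=C$, and $N$ embeds in $N\otimes_KR$. So $\omega_R=\operatorname{Sol}(-,R)^*$ is a fibre functor.

**The functor determines the ring.** By (P3), $R$ is a directed union of subobjects belonging to $\mathcal C$. A natural isomorphism $\operatorname{Sol}(-,R)\cong\operatorname{Sol}(-,R')$ sends the inclusions of these subobjects to compatible maps into $R'$. These define a morphism $R\to R'$, which is invertible by symmetry. If the natural isomorphism is monoidal, this morphism preserves the product and the unit.

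**From a fibre functor to a PV ring.** Given $\omega$, reconstruct $G$, and let $F:\operatorname{comod}G\to\mathcal C$ be a monoidal inverse equivalence. Extend $F$ to all comodules by directed unions. The extension is exact and monoidal, and it preserves direct sums. It is fully faithful because objects of $\mathcal C$ are finitely generated. Every subobject of $F(V)$ comes from a subcomodule of $V$, because $\mathcal C$ is closed under subobjects.

Let $R=F(G)$, where $G$ is the right regular comodule algebra. Then $R$ is an $H$-module algebra containing $F(C)=K$.

- By the fundamental theorem of Hopf modules, the only right ideals of $G$ that are subcomodules are $0$ and $G$. The coinvariants of $G$ are $C$. This gives (P1).
- Write $V_{\rm triv}$ for the space $V$ with trivial coaction. The map
$$V\otimes G\to V_{\rm triv}\otimes G,\qquad v\otimes g\mapsto v_0\otimes v_1g,\tag{1}$$
is an isomorphism of Hopf modules, with inverse $v\otimes g\mapsto v_0\otimes S(v_1)g$. Applying $F$ gives (P2).
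- By the definition of $\mathcal C$, the algebra $G$ is generated by the matrix coefficients of the comodules $\omega(M^{(k)})$. These span the sum of the images of all comodule maps $\omega(M^{(k)})\to G$. This gives (P3).

Composition with the counit identifies $\operatorname{Sol}(N,R)=\operatorname{Hom}^G(\omega N,G)$ with $(\omega N)^*$, compatibly with products. Hence $\omega_R\cong\omega$. This proves part 1 and shows that every PV ring has the form $F(G)$.

The coproduct $G\to G_{\rm triv}\otimes G$ is a map of right comodule algebras. Define $\Delta_R$ as its image under $F$. Applying the exact functor $F$ to the equalizers
$$C={}^{\mathrm{co}\,G}G,\qquad V=V\,\square_G\,G$$
shows that the coinvariants of $R$ are $K$ and that $F(V)=V\,\square_G\,R$. Finally, $\operatorname{can}$ is the image under $F$ of (1) for $V=G$. This proves part 2. ∎

**Remark 2.1.** Suppose that every $H$-stable right submodule of an object of $\mathcal C$ is a sub-bimodule. The same then holds in $R$, so $R$ has no nontrivial $H$-stable right ideal. For $r\in R^H$, the right submodule $(1,r)K\subset K\oplus R$ is a sub-bimodule, so $r$ commutes with $K$. Hence $R^H=C$.

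## 3. Proof of Theorem A, part 3

Suppose that $p$ extends to a PV ring $R$. Tensor the isomorphism $M^{(k)}\otimes_KR\cong R^n$ over $R$ with $C$. This shows that the left action of $K$ on $M^{(k)}/M^{(k)}\mathfrak p$ is through $p$. So $p$ is a base point.

**Existence.** Let $p$ be a base point and put $\omega_p(N)=N/N\mathfrak p$. This functor is exact, since exact sequences in $\mathcal C$ split on the right.

The condition $\mathfrak pN\subset N\mathfrak p$ passes to tensor products and, by exactness, to subquotients. Therefore $\bar n\otimes\bar n'\mapsto\overline{n\otimes n'}$ is a well-defined isomorphism, and it makes $\omega_p$ monoidal.

If $N\neq0$, the image of $N^\vee\otimes_KN\to K$ is a nonzero $H$-stable ideal, hence all of $K$. Applying $\omega_p$ shows that $\omega_p(N)\ne0$. So $\omega_p$ is a fibre functor.

Let $R_p=F(G)$ be the corresponding PV ring. Then $R_p/R_p\mathfrak p=G$ as algebras, and the counit gives a character $\tilde p$ extending $p$. By §2, the map
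$$\operatorname{Sol}(N,R_p)\to(N/N\mathfrak p)^*,\qquad f\mapsto\tilde pf,\tag{2}$$
is bijective.

**Uniqueness.** Let $(R',p')$ be another pair as in the statement. Consider the Taylor map
$$\tau':R'\to H^*,\qquad\tau'(r)(h)=p'(hr).$$
It is an algebra map, and it is equivariant for the action $(h\phi)(g)=\phi(gh)$ on $H^*$. It is injective because $R'$ is $H$-simple. Define the injection $\tau:R_p\to H^*$ in the same way. The two maps agree on $K$.

For $f'\in\operatorname{Sol}(N,R')$, the bijection (2) gives $f\in\operatorname{Sol}(N,R_p)$ with $\tilde pf=p'f'$. By equivariance, $\tau f=\tau'f'$. So (P3) gives $\tau'(R')\subset\tau(R_p)$, and $j=\tau^{-1}\tau'$ is an embedding with $\tilde pj=p'$.

If $(f_i')$ splits $M^{(k)}$ over $R'$, then by base change $(jf'_i)$ splits it over $R_p$. So $(jf'_i)$ is a basis of $\operatorname{Sol}(M^{(k)},R_p)$. By (P3) for $R_p$, the map $j$ is onto.

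Any equivariant $j$ with $\tilde pj=p'$ satisfies $\tau j=\tau'$, so $j$ is unique. ∎

## 4. Proof of Theorem A, part 4

The first correspondence is $B\mapsto F(B)$. Indeed, $F$ is monoidal and is bijective on subobjects.

For the second we use two published results.

- A Hopf algebra action on an algebra extends to its right artinian classical right quotient ring [SV, Theorem 2.2]. So $H$ acts on $L$.
- For division rings $K\subset L$, the map $E\mapsto\ker(L\otimes_KL\to L\otimes_EL)$ is a bijection from intermediate division rings to coideals of the $L$-coring $L\otimes_KL$. Its inverse is $J\mapsto\{x:x\otimes1-1\otimes x\in J\}$ [Sw].

Both maps in the second result preserve $H$-stability. It remains to find the $H$-stable coideals of $L\otimes_KL$.

For a left $G$-module $W$, make $W\otimes L$ an equivariant $(R,L)$-bimodule by
$$r(w\otimes x)=r_{-1}w\otimes r_0x,$$
with $H$ acting on the second factor. Put $\Phi(W)=L\otimes_R(W\otimes L)$. The functor $\Phi$ is exact, and $\operatorname{can}$ identifies $\Phi(G)$ with $L\otimes_KL$.

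**Step 1. The $H$-stable sub-bimodules of $W\otimes L$ are the spaces $W'\otimes L$ with $W'$ a $G$-submodule.**

If $x\in\operatorname{Const}L$, then $\{r\in R:xr\in R\}$ is a nonzero $H$-stable $(K,R)$-sub-bimodule of $R$. So $x\in R$, and therefore $\operatorname{Const}L=C$.

Thus $L$ is a simple equivariant $(K,L)$-bimodule with endomorphism ring $C$. Consequently every $H$-stable $(K,L)$-sub-bimodule of $W\otimes L$ is $W'\otimes L$ for some subspace $W'$. If $\operatorname{can}(\sum x_i\otimes y_i)=g\otimes1$, then $\sum x_i(w\otimes y_i)=gw\otimes1$. Hence $W'\otimes L$ is $R$-stable exactly when $W'$ is $G$-stable.

**Step 2. The map $W\otimes L\to\Phi(W)$ is injective.**

By Step 1 its kernel is $W'\otimes L$ for a submodule $W'$. This kernel is a torsion left $R$-module, so $L\otimes_R(W'\otimes R)=0$. Tensoring on the right over $R$ with $G\otimes R$ gives
$$L\otimes_R\big((W'\otimes G)\otimes R\big)=0,$$
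where $G$ acts diagonally on $W'\otimes G$.

This diagonal module is free, because $g\otimes w\mapsto g_1w\otimes g_2$ has inverse $w\otimes g\mapsto g_2\otimes S^{-1}(g_1)w$. Since $G\otimes R\cong R\otimes_KR$ is a nonzero free left $R$-module, we conclude that $W'=0$.

**Step 3. The map $I\mapsto\Phi(I)$ is a bijection from left ideals of $G$ to $H$-stable $L$-sub-bimodules of $\Phi(G)$.**

By the left Ore condition, such a sub-bimodule is generated by its intersection with $G\otimes L$. By Step 1 this intersection is $I\otimes L$ for a left ideal $I$. Conversely, Step 2 applied to $G/I$ gives $\Phi(I)\cap(G\otimes L)=I\otimes L$.

**Step 4. $\Phi(I)$ is a coideal if and only if $I$ is.**

Applying $\operatorname{can}$ to both factors identifies $(R\otimes_KR)\otimes_R(R\otimes_KR)$ with $G\otimes G\otimes R$. It sends $(x\otimes1)\otimes(1\otimes y)$ to $x_{-2}\otimes x_{-1}\otimes x_0y$. So on $G=G\otimes1\subset\Phi(G)$, the coproduct and counit of the coring are $g\mapsto g_1\otimes_Lg_2$ and $\varepsilon$.

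For $W=G/I$, Step 2 gives inclusions
$$W\otimes W\subset W\otimes\Phi(W)=(W\otimes L)\otimes_L\Phi(W)\subset\Phi(W)\otimes_L\Phi(W).$$
Since $I$ generates the bimodule $\Phi(I)$, the two coideal conditions are equivalent.

Finally let $x=s^{-1}r$. Then $x\otimes1-1\otimes x$ lies in $\Phi(I)$ exactly when $r\otimes1-s\otimes x$ does. By Step 3 this is the stated condition for $x\in L^I$. ∎

## 5. Proof of Theorem B

Here $K=\mathbb C(t)$, $H=H_q$ and $\kappa=1/((q-1)t)$.

### 5.1 The canonical bimodule structure

On an equivariant right $K$-module, put
$$\gamma(m)=\sigma(m)-\theta(m)\kappa^{-1}.$$
The rule $\theta(ma)=\theta(m)a+\sigma(m)\theta(a)$ says exactly that $\gamma$ is $K$-linear. The rule $\theta\sigma=q\sigma\theta$ says exactly that $\gamma\sigma=\sigma\gamma$. So a qsi module is the same as a difference module together with an endomorphism $\gamma$. The characteristic polynomial of $\gamma$ has coefficients in $K^\sigma=\mathbb C$.

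Let $\mathcal Q$ be the category of $\sigma$-equivariant $K$-bimodules of finite right dimension. The formula
$$\theta(m)=\sigma(m)\kappa-\kappa m\tag{3}$$
satisfies the twisted Leibniz rule and $\theta\sigma=q\sigma\theta$. It makes $\mathcal Q$ a full subcategory of $\mathcal B$, closed under subquotients and tensor products. On objects of $\mathcal Q$ we have $\gamma(m)=t^{-1}mt$.

Conversely, let $M$ be a qsi module with $\gamma$ invertible. The operator $m\mapsto\gamma^{-1}(m)t$ has eigenvalues transcendental over $\mathbb C$. So
$$t\cdot m=\gamma^{-1}(m)t\tag{4}$$
extends to a left $K$-action. This action is $\sigma$-equivariant, and (3) holds. Thus **$\mathcal Q$ is the category of qsi modules with invertible $\gamma$.**

On a tensor product, $\gamma$ acts as $\gamma\otimes\gamma$. On $N^\vee$, the action of $\theta$ is determined by the equivariance of evaluation, so it is given by (3). Hence $\gamma(f)=f\circ\gamma^{-1}$ for $f\in N^\vee$.

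It follows that $N^\vee$ has a finite filtration by sub-bimodules, on whose quotients $\gamma$ is scalar. On each such quotient the left and right dimensions agree. As $N^\vee$ has finite left dimension, $N^\vee\in\mathcal Q$. So every object of $\mathcal Q$ is a system. By (4), Remark 2.1 applies to it.

To finish part 1, let $N\in\mathcal B$ be any object of finite right dimension, not necessarily satisfying (3). Write $\gamma=\gamma_0-\eta$, where
$$\gamma_0(m)=t^{-1}mt,\qquad\eta(m)=\big(\theta(m)-\sigma(m)\kappa+\kappa m\big)\kappa^{-1}.$$
Both maps are right-linear, and $\eta(tm)=qt\,\eta(m)$. Hence $\eta\gamma_0=q^{-1}\gamma_0\eta$. So $\gamma_0^{-1}\eta$ is conjugate to $q^{-1}$ times itself, and is therefore nilpotent. Thus $\gamma$ is invertible on $N$.

Every PV ring $R$ is a union of such objects, so $\gamma$ is injective on $R$. If $M\otimes_KR\cong R^n$ as equivariant right modules, then $M$ embeds in $R^n$, and $\gamma$ is injective on $M$. This proves part 1.

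### 5.2 A ring of formal solutions

The following ring is modelled on the universal rings of [PS]. Fix $\hbar$ with $e^\hbar=q$, so that $\hbar\notin2\pi i\mathbb Q$. Let $\mathcal P=\bigcup_n\mathbb C((t^{1/n}))$, with $\sigma t^r=e^{r\hbar}t^r$.

Let $\Gamma=(\mathbb C/2\pi i\mathbb Z)\times\mathbb Q$, and write $[a,s]$ for the basis elements of its group algebra. Identify $t^r$ with $[r\hbar,0]$ and put
$$U=\big(\mathcal P\otimes_{\mathbb C[t^{\mathbb Q}]}\mathbb C[\Gamma]\big)[x],\qquad\sigma x=x+1,\qquad\sigma[a,s]=e^at^s[a,s].$$

**Lemma 5.1.** *We have $U^\sigma=\mathbb C$. For every difference module $N$ over $K$, the $U$-module $N\otimes_KU$ has a $\sigma$-invariant basis.*

*Proof.* The ring $U$ is the direct sum of the spaces $\mathcal P[x]\cdot[a,s]$, over representatives of $\Gamma/t^{\mathbb Q}$.

For a nontrivial coset, the map $f\mapsto e^at^s\sigma(f)-f$ is bijective on $\mathcal P$. If $s\neq0$, this follows from a geometric series. If $s=0$, it follows from $e^{a+r\hbar}\neq1$ for all $r\in\mathbb Q$. By induction on the degree in $x$, the map $\sigma-1$ is bijective on this summand.

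In the same way, $\sigma-1$ is bijective on $\mathcal P_0[x]$, where $\mathcal P_0$ consists of the series with zero constant term. On $\mathbb C[x]$ it is surjective with kernel $\mathbb C$. So $U^\sigma=\mathbb C$, and $\sigma-1$ is surjective on $U$.

For $f\in\mathcal P^\times$ with leading term $e^at^s$, the equation $\sigma u=fu$ has an invertible solution $u=[a,s](1+\cdots)$, found term by term. Back substitution now gives an invertible solution matrix over $U$ for every triangular system over $\mathcal P$.

It remains to recall the classical fact that every simple difference module over $\mathcal P$ has rank one. Present the module by an operator $\sum p_i\sigma^i$. Twist by $\sigma\mapsto t^s\sigma$, with $s$ chosen so that the least valuation of a coefficient is attained twice. After rescaling, the operator is $P_0(\sigma)$ plus terms of positive valuation, where $P_0\in\mathbb C[\sigma]$ has a nonzero root. After a further twist by a constant, $P_0(1)=0$ and $P_0(e^{r\hbar})\ne0$ for all rational $r>0$. Recursion then gives a solution $1+\cdots$ in $\mathcal P$, and simplicity forces rank one. ∎

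**Lemma 5.2.** *Let $\Lambda\subset\mathbb C^\times$ be finitely generated and torsion-free. The action $\varphi_\lambda(t)=\lambda t$ of $\Lambda$ on $K$ and the derivation $\delta=t\,d/dt$ extend to $U$, in such a way that $\sigma$, $\delta$ and all $\varphi_\lambda$ commute.*

*Proof.* Choose logarithms $\beta_j$ of the elements of a basis of $\Lambda$, and let $V$ be their $\mathbb Q$-span. Then $2\pi i\notin V$. So $V$ meets the plane $\Pi=\mathbb Q\hbar\oplus\mathbb Q2\pi i$ in dimension at most one.

Choose a $\mathbb Q$-complement $\Pi'$ of $\Pi$ in $\mathbb C$ with $V=(V\cap\Pi)\oplus(V\cap\Pi')$. For $a\in\mathbb C$, let $\ell(a)\in\mathbb Q$ be its $\hbar$-coordinate and $a'$ its $\Pi'$-component. Set
$$\langle a,\beta\rangle=\ell(a)\beta+\ell(\beta)a' .$$
Then $\langle2\pi i,\beta\rangle=0$ and $\langle\hbar,\beta\rangle=\beta$. The pairing is symmetric on $V$, because the $\Pi$-components of elements of $V$ lie on a line.

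On $\mathcal P$, put $\delta t^r=rt^r$ and $\psi_\beta t^r=e^{r\beta}t^r$ for $\beta\in V$. Extend these by
$$\delta x=0,\qquad\delta[a,s]=(\ell(a)+sx)[a,s],$$
$$\psi_\beta x=x+\ell(\beta),\qquad\psi_\beta[a,s]=e^{\langle a,\beta\rangle}[a+s\beta,s].$$
These formulas agree on $t^{\mathbb Q}$ and define a derivation $\delta$ and automorphisms $\psi_\beta$. The operators visibly commute on $\mathcal P$ and on $x$. On $[a,s]$ we compute:
$$\begin{aligned}
\sigma\delta[a,s]&=(\ell(a)+s+sx)\,\sigma[a,s]=\delta\sigma[a,s],\\
\psi_\beta\delta[a,s]&=(\ell(a)+s\ell(\beta)+sx)\,\psi_\beta[a,s]=\delta\psi_\beta[a,s],\\
\sigma\psi_\beta[a,s]&=e^{a+s\beta+\langle a,\beta\rangle}[a+s\beta+s\hbar,s]=\psi_\beta\sigma[a,s],\\
\psi_{\tilde\beta}\psi_\beta[a,s]&=e^{\langle a,\beta+\tilde\beta\rangle+s\langle\beta,\tilde\beta\rangle}[a+s\beta+s\tilde\beta,s].
\end{aligned}$$
The last expression is symmetric in $\beta$ and $\tilde\beta$. Now let the basis element $e^{\beta_j}$ of $\Lambda$ act by $\psi_{\beta_j}$. ∎

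### 5.3 Existence and sharpness

*Proof of part 2.* Let $\Lambda$ be the group generated by the eigenvalues of $\gamma$. By §5.1, every $N\in\langle M\rangle$ has its eigenvalues in $\Lambda$.

On a generalized eigenspace of $N$, write $\gamma^{-1}=\lambda e^\nu$ with $\nu$ nilpotent. Define a left action of $U$ on $N_U=N\otimes_KU$ by
$$u\cdot(n\otimes v)=\sum_{k\ge0}\nu^k(n)\otimes\frac{\delta^k\varphi_\lambda(u)}{k!}\,v .$$
By Lemma 5.2, this makes $N_U$ a $\sigma$-equivariant $U$-bimodule, functorially in $N$. The action extends the left $K$-action, since it agrees with (4) on $t$. Hence
$$N_U\otimes_UN'_U=N\otimes_KN'_U=(N\otimes_KN')_U .$$

This identification respects the left $U$-actions. Indeed, on both sides $u$ sends $n\otimes n'\otimes v$ to
$$\sum_{k,l}\nu^k(n)\otimes\nu'^{\,l}(n')\otimes\frac{\delta^{k+l}\varphi_{\lambda\lambda'}(u)}{k!\,l!}\,v .$$
So $N\mapsto N_U$ is a monoidal functor.

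Put $\omega(N)=(N_U)^\sigma$. By Lemma 5.1, $N_U=\omega(N)\otimes U$ as right modules. Thus $\dim\omega(N)=\dim_KN$, and $\omega$ is exact and faithful.

The natural, associative map
$$\omega(N)\otimes\omega(N')\to\omega(N\otimes_KN'),\qquad\xi\otimes\xi'\mapsto\xi\otimes_U\xi',$$
is bijective, because $N_U\otimes_UN'_U=\omega(N)\otimes N'_U$. So $\omega$ is a fibre functor. Theorem A and Remark 2.1 finish the proof. ∎

*Proof of part 3.* Let $\zeta$ have order $n>1$. Take $A=\operatorname{diag}(e^{\hbar/n},1)$ and $\gamma=\operatorname{diag}(1,\zeta)$. A PV ring $R$ would contain nonzero elements $u,y$ with
$$\sigma u=e^{\hbar/n}u,\qquad ut=tu,\qquad\sigma y=y,\qquad yt=\zeta ty .$$
By (P1), $uR=yR=R$.

Formula (3) holds on $R$. So every $\sigma$-invariant element that commutes with $t$ lies in $\operatorname{Const}R=\mathbb C$. In particular $y^n$ and $u^nt^{-1}$ are scalars, and they are nonzero because $u$ and $y$ are right invertible. So $u$ and $y$ are units.

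For the same reason, $yuy^{-1}u^{-1}$ is a scalar $\epsilon$. Since $y^n$ is central, $\epsilon^n=1$. Then $y$ commutes with $u^n$, and hence with $t$. This contradicts $\zeta\neq1$. ∎

**Example 5.4 (a base point).** The ring $O=\mathbb C[t]_{(t)}$ is a coefficient ring. To see this, suppose that the torsion submodule of a finitely generated equivariant module has annihilator $(t^n)$ with $n\geq1$. For a torsion element $m$,
$$0=\theta(mt^n)=\theta(m)t^n+\tfrac{q^n-1}{q-1}\,\sigma(m)t^{n-1}.$$
So $\theta(m)$ is torsion, and then $\sigma(m)t^{n-1}=0$. This contradicts the choice of $n$. Hence all such modules are free, and in particular $O$ is $H$-simple.

For a qsi module over $O$ we have $\gamma\equiv\sigma\pmod t$, so $\gamma$ is invertible. Formula (4) and the filtration argument of §5.1 make it a system over $O$, with $tM^{(k)}=M^{(k)}t$. So $t=0$ is a base point. By Theorem A, every compatible pair $A\in GL_n(O)$, $B\in M_n(O)$ has a unique pointed PV ring over $O$, whatever the eigenvalues of $\gamma$.

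## 6. Proof of Theorem C

The system $M$ is Heine's difference module $N$ together with $\gamma=\lambda$. A PV ring exists by Theorem B.

To see the quantized series, adjoin to $\mathbb C((t))$ a unit $w$ with $wt=\lambda tw$ and $\sigma w=w$, and define $\theta$ by (3). Then $w\cdot(\phi(t),\phi(qt))$ is a solution, where $\phi={}_2\phi_1(a,b;c;q,t)$.

Let $G$ be the Galois group of any PV ring for $M$. Under our hypotheses the classical Galois group of $N$ is $GL_2$ [R, Theorem 2], so $N$ is simple. Thus $M$ is a simple object of $\langle M\rangle$, and it is not invertible because it has rank two. A cocommutative Hopf algebra over $\mathbb C$ is pointed, so its simple comodules are invertible. Hence $G$ is not cocommutative.

The comodule category of a commutative Hopf algebra, or of a cocycle twist of one, is symmetric. So it suffices to show that
$$M^\vee\otimes_KM\not\cong M\otimes_KM^\vee .$$

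Consider a difference module with matrix $D(t)$. Call an orbit $\xi q^{\mathbb Z}\subset\mathbb C^\times$ *singular* if, for all large $k$, the matrix
$$D(q^{-k}t)D(q^{1-k}t)\cdots D(q^kt)$$
or its inverse has a pole at $\xi$. A change of basis $P$ multiplies this product on the two sides by $P(q^{-k}t)^{-1}$ and $P(q^{k+1}t)$. These factors are regular and invertible at $\xi$ for large $k$. So the set of singular orbits is an isomorphism invariant.

The matrix $A$ is regular and invertible on $\mathbb C^\times$ except at $1$ and $c/(qab)$. These two points lie in different orbits. At each of them, the Smith form of $A$ is $\operatorname{diag}(1,(t-\xi)^{\pm1})$. So $\operatorname{End}N$, whose matrix is $A\otimes(A^{-1})^{\mathsf T}$, has singular set
$$\Sigma=\{1,\ c/ab\}\subset\mathbb C^\times/q^{\mathbb Z}.$$

By (4), $f(t)\cdot m=mf(t/\lambda)$ in $M$. As right difference modules, $M^\vee\otimes_KM$ is therefore $\operatorname{End}N$, while $M\otimes_KM^\vee$ is $\operatorname{End}N$ with $t$ replaced by $\lambda t$ in its matrix.

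An isomorphism would give $\lambda^{-1}\Sigma=\Sigma$. Multiplying the two elements on each side gives $\lambda^2\in q^{\mathbb Z}$, contrary to the hypothesis. ∎

## 7. Proof of Theorem D

### The conjectures

We use the notation of [MSU, §§3–6]. Let $L=\mathbb C(t,y)$, where either $y=t^\alpha$ and $\sigma y=\mu y$ with $\mu=q^\alpha$, or $y=\log t$ and $\sigma y=y+\hbar$.

The universal Hopf morphism $\iota$ embeds $L$ in the twisted series ring $\operatorname{Fun}(\mathbb Z,L)[[X]]$. In this ring $gX=X\Sigma(g)$, where $\Sigma$ is the shift. It carries operators $\partial_t,\partial_y$ and
$$\hat\Sigma(X^ng)=q^nX^n\Sigma g,\qquad\hat\Theta(X^ng)=\tfrac{q^n-1}{q-1}X^{n-1}g .$$
The Galois hull $\mathcal L$ is the smallest operator-stable subalgebra that contains $\iota(L)$ and the constant functions $L$.

A *deformation* over an $L$-algebra $A$ is an operator-compatible homomorphism
$$\varphi:\mathcal L\to\operatorname{Fun}(\mathbb Z,A[[W_1,W_2]])[[X]].$$
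It must agree on $L$ with the Taylor expansion $t\mapsto t+W_1$, $y\mapsto y+W_2$, and be congruent to that expansion modulo nilpotents everywhere.

Let $Q,P,Z$ be the functions $n\mapsto q^n,\ \mu^n,\ n$, and put $z=XQ^{-1}/t$. The formulas of [MSU] become
$$\iota(t)=tQ+X,\qquad\iota(t^\alpha)=yY\ \text{ with }\ Y=E(z)P,\qquad\iota(\log t)=y+\hbar Z+g(z).$$
Here $g\in z\mathbb C[[z]]$, and $E=\sum_n\binom\alpha n_qq^{n(n-1)/2}z^n$ satisfies
$$(1+z)E(qz)=(1+\mu z)E(z).$$

By [MSU], a deformation is determined by elements $e,f\in A$ and a series $b\in A[[W_1]]$. They are defined as follows: $\varphi(Q)=eQ$ and $\varphi(X)=X+fQ$, and the $X^0$-coefficient of $\varphi(Y)$ is $bP$. In the logarithmic case, the $X^0$-coefficient of $\varphi(\iota\log t)$ is $y+W_2+b+\hbar Z$.

The conjectures assert that every triple satisfying the following conditions occurs:

- $ef=qfe$ and $[e(t+W_1)+f,\,b]=0$;
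- $e-1$, $f$ and the coefficients of $b-1$ (of $b$, in the logarithmic case) are nilpotent.

Conjectures 5.7 and 5.17 concern $t^\alpha$, and Conjectures 6.2 and 6.6 concern $\log t$. In 5.7 and 6.2 the algebra $A$ is commutative, which forces $f=0$.

Write $D=t\partial_t$ on $\mathcal L$ and $D=(t+W_1)\partial_{W_1}$ on the target. Then $\varphi D=D\varphi$. On $\mathbb C[[z]]$ we have $D=-z\,d/dz$.

### Counterexamples

Take $e=1$ and $f=0$ throughout.

*Conjectures 6.2 and 6.6.* Since $[Z,z^n]=nz^n$, the element $\eta=\iota(\log t)$ satisfies
$$[\eta,D\eta]=-\hbar D^2\eta .$$
Applying $\varphi$ and taking the $X^0$-coefficient gives $[b,Db]=-\hbar D^2b$. This fails for $A=L[\epsilon]/(\epsilon^2)$ and $b=\epsilon W_1$.

*Conjecture 5.17.* The element $\ell=(DY)Y^{-1}$ lies in $\mathcal L\cap\mathbb C[[z]]$, so it commutes with $D\ell$. Hence $b'b^{-1}$ must commute with its derivative. Take $A=L\langle u,v\rangle/(u,v)^3$ and $b=1+uW_1+vW_1^2$. Then
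$$b'b^{-1}=u+(2v-u^2)W_1+\cdots,$$
and this does not commute with its derivative.

*Conjecture 5.7 when $\mu^N=q^m$ with $N\ge1$.* Now $y^Nt^{-m}$ is a constant of $L$, so $Y^N=(Q+X/t)^m$. This forces $b^N=e^m$, which fails for $b=1+\epsilon W_1$.

### Conjecture 5.7 for independent $q$ and $\mu$

**Step 1. The series $\ell_{jk}=(D^k\ell)(\mu^jz)$, for $j\in\mathbb Z$ and $k\geq0$, are algebraically independent over $L(z)$.**

We use the classical Ostrowski argument, as in [HS]. We have
$$\ell(qz)-\ell(z)=\frac z{1+z}-\frac{\mu z}{1+\mu z}.$$
So $r_{jk}=\ell_{jk}(qz)-\ell_{jk}(z)$ is a rational function. Its only poles are at $-\mu^{-j}$ and $-\mu^{-j-1}$, and both have order $k+1$.

Suppose there is a polynomial relation in variables $x_{jk}$, and choose a monic one whose leading monomial is least in a graded order. By minimality it is invariant under $z\mapsto qz$, $x_{jk}\mapsto x_{jk}+r_{jk}$. So are its partial derivatives. Differentiating down to degree one gives
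$$\sum c_{jk}r_{jk}=v(z)-v(qz),$$
with $v\in L(z)$ and with $c_{jk}\in L$ not all zero.

Let $j$ be least with some $c_{jk}\neq0$. The left side has exactly one pole on the $q$-orbit of $-\mu^{-j}$. The right side has either no pole or at least two poles on that orbit. This is a contradiction.

**Step 2. A division ring containing $\mathcal L$.**

The functions $Q,P$ are algebraically independent over $L$, because their monomials are distinct characters of $\mathbb Z$. Let $\mathcal O\subset L(Q,P)$ be the ring of fractions whose denominator vanishes nowhere on $\mathbb Z$. The ring $\mathcal O[[X]]$ is operator-stable and contains $\iota(L)$. So
$$\mathcal L\subset\mathcal O[[X]]\subset\mathbb D:=L(Q,P)((X;\Sigma)).$$
In the division ring $\mathbb D$,
$$\hat\Sigma(x)=X^{-1}QxQ^{-1}X,\qquad\hat\Theta(x)=\frac{X^{-1}(QxQ^{-1}-x)}{q-1}.\tag{5}$$

Let $T\subset\mathcal O[[X]]$ be generated by $T_0=L[z]_{(z)}[\ell_{jk}]$, $Q^{\pm1}$ and $Y^{\pm1}$. By Step 1, $T_0$ is a polynomial ring over $L[z]_{(z)}$. The monomials $Q^mY^n$ are left linearly independent over $L[[z]]$. So $T$ is an iterated skew Laurent ring over $T_0$, with defining relations
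$$QzQ^{-1}=qz,\qquad YzY^{-1}=\mu z,\qquad YQY^{-1}=\tfrac{1+z}{1+\mu z}\,Q,$$
$$Q\ell_{jk}Q^{-1}=\ell_{jk}+r_{jk},\qquad Y\ell_{jk}Y^{-1}=\ell_{j+1,k}.$$
In particular $T$ is an Ore domain. It is stable under $D$ and $\partial_y$. By (5), $\operatorname{Frac}T$ is stable under all the operators. Since it contains $L$ and $\iota(L)$, it contains $\mathcal L$.

**Step 3. Construction of the deformation.**

Let $A$ be commutative, and let $(e,b)$ be as in the conjecture. Put $\Omega=(A\otimes_L\mathbb D)[[W_1,W_2]]$. Let $\tau:\mathbb D\to\Omega$ be Taylor expansion followed by the substitution $Q\mapsto eQ$. This substitution is given by the finite sum $\exp(\log e\otimes Q\partial_Q)$.

Define $\varphi=\tau$ on $L[z]_{(z)}$ and on $Q$, and set
$$\varphi(Y)=b\,\tau(Y),\qquad\varphi(\ell_{jk})=\tau(\ell_{jk})+D^k(Db/b).$$
The corrections are central and independent of $j$, so all the defining relations of $T$ are preserved. Since $DY=\ell_{00}Y$ and $D\ell_{jk}=\ell_{j,k+1}$, the homomorphism $\varphi:T\to\Omega$ is compatible with $D$. It is compatible with $\partial_y$ because $b$ does not involve $W_2$.

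For $0\ne s\in T$, the value of $\varphi(s)$ at $W=0$ is $1\otimes s$ plus a nilpotent element. So $\varphi(s)$ is a unit, and $\varphi$ extends to $\operatorname{Frac}T$. The extension is still compatible with the derivations. It commutes with $\hat\Sigma$ and $\hat\Theta$ by (5), because $\varphi(X)=X$ and $\varphi(Q)=eQ$.

Finally, the subring $\Omega_0=(A\otimes_L\mathcal O[[X]])[[W_1,W_2]]$ is operator-stable and contains $\varphi(T)$. For $0\neq v\in\mathbb C[t,y]$, the element $\iota(v)$ is a unit of $\mathcal O[[X]]$, so $\varphi(\iota v)$ is a unit of $\Omega_0$ by the same nilpotence argument. Hence $\varphi(\mathcal L)\subset\Omega_0$.

Composing with the natural map $\Omega_0\to\operatorname{Fun}(\mathbb Z,A[[W_1,W_2]])[[X]]$ gives a deformation with parameters $(e,0,b)$. ∎
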